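# A solid-torus proof that more Cappell–Shaneson spheres are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gompf's twist theorem for surgered mapping tori, and of his theorems that large families of Cappell–Shaneson spheres are diffeomorphic to $S^4$. The surgered mapping torus contains an evident solid torus. Rotating it proves the twist theorem, and cutting along it splits one Cappell–Shaneson sphere into two balls. A linear symmetry deals with the other framing. The proof uses no fishtail lemma, Kirby diagram or class number table, either directly or by citation.

## 1. Introduction

Everything is smooth, and corners are rounded without comment. The mapping torus of a diffeomorphism $\varphi$ of $M$ is
$$X_\varphi=[0,1]\times M\,/\,(1,m)\sim(0,\varphi(m)),$$
and its first coordinate is called $t$. Suppose that $M$ is a connected oriented 3-manifold and that $\varphi$ is the identity near a point $p$. Then $p$ sweeps out a circle $C\subset X_\varphi$. Surgery on $C$ gives $X^0_\varphi$ with the product framing and $X^1_\varphi$ with the other framing.

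**Theorem A** (Gompf [G, Theorem 2.1]). *Let $\alpha\subset M$ be an oriented circle through $p$. Let $T\subset M$ be a torus containing $\alpha$ and $\varphi(\alpha)$, in which these circles have algebraic intersection $\pm1$. Suppose that the framings induced on them by $T$ correspond under $\varphi$. Let $\delta$ be the Dehn twist along $T$ parallel to $\varphi(\alpha)-\alpha$, supported away from $p$ in a collar on either side of $T$. Then*
$$X^\epsilon_{\delta^k\varphi}\cong X^\epsilon_\varphi\cong X^\epsilon_{\varphi\delta^k}\qquad(k\in\mathbb Z,\ \epsilon=0,1).$$

Gompf also assumes that $\alpha\cap\varphi(\alpha)$ is connected. We will not need this.

A *Cappell–Shaneson matrix* is an $A\in SL_3(\mathbb Z)$ with $\det(A-I)=1$. It acts on $\mathbb R^3/\mathbb Z^3$, and the two surgeries on the zero section of $X_A$ are homotopy 4-spheres [CS]. Write $\Sigma(A)$ for the unordered pair of their diffeomorphism types. It depends only on the conjugacy class of $A$ in $GL_3(\mathbb Z)$. In a basis of the form $(v,w,Av)$, the matrix is in *standard form*
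$$A=\begin{pmatrix}0&a&b\\0&c&d\\1&e&f\end{pmatrix};\qquad\text{for example,}\quad A_m=\begin{pmatrix}0&1&0\\0&1&1\\1&0&m+1\end{pmatrix}.$$
Put $\bar a=a+ce$.

**Theorem B** (Gompf [G, §3]). *Let $A$ be a Cappell–Shaneson matrix in standard form. Both members of $\Sigma(A)$ are $S^4$ in each of the following cases.*

1. *$d=\pm1$. This includes every $A_m$.*
2. *$\operatorname{tr}A\equiv r\pmod d$, where either $-6\le r\le 11$ or the Cappell–Shaneson matrices of trace $r$ form one conjugacy class. This holds whenever $|d|\le17$.*
3. *Modulo $d$ or modulo $\bar a$, either $f\equiv1$ or $c\equiv r$ with $-3\le r\le4$.*

Theorem B contains Theorems 3.2, 3.4 and 4.3 and Corollary 3.5 of [G]. (The value $r=10$ is not listed there.)

### Previous work

Akbulut and Kirby [AK] showed by handle diagrams that one member of $\Sigma(A_0)$ is $S^4$. Aitchison and Rubinstein [AR] extended this to every $A_m$. The other member was recognized by Gompf [G1] for $m=0$ and by Akbulut [A] for all $m$. Meier and Zupan [MZ] later gave an approach through generalized Property R.

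The simplest proof of Theorems A and B that I know is the one in [G]. Kim and Yamada [KY] reached all traces from $-64$ to $69$, and Iwaki [I] found further families. Both papers use computer calculations of ideal classes, and both take Theorem A and the case $A_0$ as given.

### What is new

The contribution is the proof, and no new standard spheres are claimed. Four ingredients of [G] are replaced.

| Step | In [G] | Here |
|---|---|---|
| Theorem A | Build a vanishing disk, compute its framing, prove the fishtail lemma, and convert a logarithmic transformation to a change of monodromy | Rotate a solid torus (§3) |
| One sphere is $S^4$ | Quoted from the Kirby calculus of [AK] | Cut along the same solid torus (§4) |
| The other framing | Track straightenings through four applications of Theorem A and a conjugation | One linear symmetry (§5) |
| Small traces | Class number tables, with an exceptional case | Descent using Minkowski's bound (§6) |

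Several ideas come from elsewhere.

- The region used in §3 is a neighborhood of Gompf's torus and cylinder, and the descent for B(3) is his.
- The relation between torus twists and bounding solid tori is well known; see [RR].
- Building $X_A$ from elementary torus twists appears in [N].
- The special role of trace $-1$ in §5 comes from Hillman and Wilson's work on reflexive knots [HW].

Besides elementary differential topology, we use three classical facts:

- A plumbing of two Hopf bands is the page of an open book of $S^3$.
- A union of two 4-balls along their boundaries is $S^4$ (Cerf [C]).
- Minkowski's bound, stated in §6.

## 2. The solid torus

Let $T=\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$. Fix a nondecreasing function $\theta:\mathbb R\to\mathbb R$ with $\theta(u+1)=\theta(u)+1$ and $\theta=0$ on $[-\frac14,\frac14]$. The Dehn twist
$$\tau(x,y)=(x,\ y+\theta(x))$$
is the identity near $\{x=0\}$.

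For $0<\eta<\frac14$ let $R$ be the annulus $\{|y|\le\eta\}$. Split the 3-manifold $X_\tau$ as $V\cup N$, where
$$V=\big([0,\tfrac12]\times T\big)\cup\big([\tfrac12,1]\times R\big),\qquad N=[\tfrac12,1]\times\{\eta\le y\le1-\eta\}.$$
The translations $x\mapsto x+u$ of $N$ restrict to a free circle action $\sigma_u$ on the torus $\partial N=\partial V$.

The origin of $T$ sweeps out a circle $C\subset V$, which we give the product framing. Write $V(K)$ for the result of surgery on a framed circle $K\subset V$. A *longitude* of a solid torus means a simple closed curve on its boundary meeting some meridian transversely in one point.

**Lemma 1.** *$V(C)$ is a solid torus, and the orbits of $\sigma$ are longitudes. In particular, $\sigma$ extends to a circle action on $V(C)$.*

*Proof.* Surgery on $C$ turns $X_\tau$ into the open book whose page is the punctured torus and whose monodromy is $\tau$. In it, $V(C)$ is the exterior of the page curve $\ell=\{t=\frac34,\ y=\frac12\}$, and the orbits of $\sigma$ are page push-offs of $\ell$.

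Insert a Dehn twist along $\ell$ into the monodromy at $t=\frac34$. This changes only the interior of $N$. The monodromy now consists of one twist along each of two curves that meet once. So the new open book is a plumbing of two Hopf bands in $S^3$, with $\ell$ the core of one band.

Thus $\ell$ is an unknot with page framing $\pm1$. Its exterior is a solid torus in which the page push-offs are longitudes. We can therefore identify $V(C)$ with $S^1\times D^2$ so that $\sigma$ rotates the first factor. ∎

Let $J$ be an interval around $0$, with coordinate $s$. Surgery on $C\times0\subset V\times J$, with the product framing, replaces $S^1\times B^3$ by $D^2\times S^2$. Splitting $S^2$ along its equator $s=0$ shows the following.

$(*)$ *The surgery turns the level $V\times0$ into the solid torus $V(C)$. Each side of this solid torus is the corresponding half of $V\times J$ with a 2-handle attached along $C\times 0$.*

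## 3. Proof of Theorem A

The maps $\varphi\delta^k$ and $\delta^k\varphi$ are conjugate by $\delta^k$, which is the identity near $p$. So it suffices to treat $\delta^k\varphi$.

**Step 1: normalize $\varphi$.** Choose coordinates on $T$ in which $p=0$, the circle $\alpha$ is the $x$-circle, and $\varphi(\alpha)$ has class $(1,1)$. Let $s$ be a normal coordinate to $T$, and write $\tau$ also for $\tau\times\mathrm{id}$.

The embedded essential loops $\varphi|_\alpha$ and $\tau|_\alpha$ are homotopic in $T$, hence isotopic. After composing with translations, the isotopy fixes $p$. Extend it to $M$, preserving $T$. The framing hypothesis and uniqueness of tubular neighborhoods give a further isotopy of $\varphi$, fixed on $\alpha$, after which
$$\varphi=\tau\quad\text{near }\alpha.\tag{1}$$

The whole isotopy fixes $p$, and its derivative there is a loop in $GL_3^+(\mathbb R)$. It shifts $\epsilon$ by the class of that loop, equally for $\varphi$ and for $\delta^k\varphi$. Appending one full rotation of a tube about its core $\alpha$ changes this class and preserves (1). So we may assume both (1) and $\epsilon=0$.

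Put $J=[-\eta,\eta]$, with $\eta$ so small that (1) holds near $R\times J$.

**Step 2: rewrite the twist.** Let $g:J\to\mathbb R$ be equal to an integer near each end of $J$. Define
$$P(x,y,s)=(x+g(s),\,y,\,s),\qquad Q=\tau P\tau^{-1}$$
on $T\times J$, and extend both by the identity to $M$. Put
$$\psi=Q\varphi P^{-1}.$$
Since $P$ preserves $R\times J$, equation (1) gives $\psi=\varphi$ on $R\times J$, *for every $g$*. Interpolating linearly between choices of $g$ shows that $X^0_\psi$ depends only on the two end values of $g$.

Up to isotopy supported away from $p$, we have $\delta^k(x,y,s)=(x,y+g(s),s)$ for some such $g$ vanishing near $0$. For this $g$, the map $P$ is the identity near $p$, and $P^{-1}\psi P=P^{-1}Q\varphi$. Moreover
$$P^{-1}Q(x,y,s)=\big(x,\ y+\theta(x+g(s))-\theta(x),\ s\big).$$
Deforming $\theta$ linearly to the identity function gives an isotopy from $P^{-1}Q$ to $\delta^k$, stationary wherever $g$ is an integer. Hence $X^0_\psi\cong X^0_{\delta^k\varphi}$ for every $g$ with these end values.

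**Step 3: rotate the solid torus.** Both $\varphi$ and $\psi$ equal $\tau$ on $R\times J$, so both $X_\varphi$ and $X_\psi$ contain $V\times J$. Define
$$F(t,m)=\begin{cases}(t,Q(m)),&0\le t\le\frac14,\\ (t,P(m)),&\frac14<t\le1.\end{cases}$$
This respects the gluings of $X_\varphi$ and $X_\psi$, because $\psi P=Q\varphi$. It preserves $V\times J$, and it jumps only along $\{\frac14\}\times T\times J$, which lies in $V\times J$. So $F$ is a diffeomorphism between the closures of the two complements of $V\times J$. It is the identity on $V\times\partial J$, and on $\partial V\times J$ it is
$$(z,s)\longmapsto(\sigma_{g(s)}(z),\,s).\tag{2}$$
(On the face $t=0$ of $\partial V$, the map $Q$ is just $P$ read in the coordinates of the face $t=1$ of $N$.)

Now perform the surgery. By $(*)$, the surgered $V\times J$ contains a collar $V(C)\times J'$, for a small interval $J'$ around $0$, agreeing with the given product near $\partial V$. By Step 2 we may choose $g$ to vary only in the interior of $J'$. By Lemma 1, formula (2) makes sense on all of $V(C)\times J'$. Use it there, and use the identity on the rest of the surgered $V\times J$. This extends $F$ to a diffeomorphism $X^0_\varphi\cong X^0_\psi$. ∎

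## 4. One sphere is a union of two balls

**Proposition 2.** *One member of $\Sigma(E)$ is $S^4$, where*
$$E=\begin{pmatrix}1&0&1\\1&1&1\\0&1&1\end{pmatrix}.$$

*Proof.* On $T\times S^1=\mathbb R^3/\mathbb Z^3$ consider $\tau$ and the two analogous twists
$$\xi(x,y,s)=(x+\theta(s),y,s),\qquad \zeta(x,y,s)=(x,y,s+\theta(y)).$$
The map $\varphi=\tau\zeta\xi$ is the identity near $0$. Deforming $\theta$ to the identity function isotopes $\varphi$ to $E$, fixing $0$. We show that $X^0_\varphi\cong S^4$.

The manifold $X_\varphi$ is obtained from
$$X_\tau\times S^1=(V\times S^1)\cup(N\times S^1)$$
by regluing the level $t=\frac14$ by $\xi$ and the level $t=\frac34$ by $\zeta$. The first change takes place in the interior of $V\times S^1$, and the second in the interior of $N\times S^1$.

**The piece $N\times S^1$.** Write it as $S^1_x\times(\Pi\times S^1_s)$, where $\Pi$ is a rectangle in the $(t,y)$-plane. After regluing, the second factor is again a solid torus $\Pi\times S^1_{s'}$, where $s'=s$ for $t<\frac34$ and $s'=s-\theta(y)$ for $t>\frac34$. On $\partial\Pi$ the function $s-s'$ has degree $\pm1$. So the boundary curves $s=\text{const}$ are now longitudes. This piece is therefore a copy of $T^2\times D^2$ in which the tori $\partial V\times\{s\}$ are the tori $T^2\times\{e^{2\pi is}\}$.

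**The piece $V\times S^1$.** Cut it along $s=0$, so that $0\le s\le1$. Let $\chi:[\frac14,\frac12]\to[0,1]$ decrease from $1$ to $0$ and be constant near the ends. The map $x\mapsto x+\chi(t)\theta(s)$ for $\frac14<t\le\frac12$, extended by the identity, identifies the product $V\times[0,1]$ with the cut and reglued piece. In this product the two copies of the framed surgery circle are $C\times0$ and $h(C)\times1$. Here $h$ is the twist $x\mapsto x-\chi(t)$ of $V$, supported in $[\frac14,\frac12]\times T$.

For $|y|<\eta$, let $C_y\subset V$ be the circle swept out by $(0,y)$, with the product framing. These framed circles are all isotopic to $C=C_0$. So $h(C)$ is isotopic to $C'=h(C_{\eta/2})$, which is disjoint from $C$.

Now perform the surgery on this piece, and cut along the solid torus $V(C)$ at $s=0$. By $(*)$ the result is
$$W=V\times[0,1]\ \cup\ (\text{2-handle along }C\times0)\ \cup\ (\text{2-handle along }C'\times1).$$
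This is a relative cobordism between the solid tori $V(C)$ and $V(C')$.

**Claim.** *$C'$ is isotopic to the core of $V(C)$, and $C$ is isotopic to the core of $V(C')$.*

After applying $h^{-1}$ to the second assertion, both say that $h^{\pm1}(C_{y'})$ is a core of $V(C_y)$, for certain $y\ne y'$.

The annulus in $\{x=0\}$ between $C_y$ and $C_{y'}$ induces the surgery framing. So in $V(C_y)$ it caps off to a disk bounded by $C_{y'}$. The circle $h^{\pm1}(C_{y'})$ consists of an arc of $C_{y'}$ and a spiral going once around the annulus $Z=[\frac14,\frac12]\times S^1_x\times\{y'\}$. It meets the disk only in that arc.

Slide the arc across the disk to the complementary arc of $C_{y'}$. The result is an essential simple closed curve in $Z$, hence isotopic to an $x$-circle. Moving this $x$-circle away from $C_y$ and into $\partial V$ makes it an orbit of $\sigma$. By Lemma 1 it is isotopic to the core. This proves the claim.

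**Two balls.** Starting from $V(C)$, we build $W$ by attaching first the handle dual to $C$ and then the handle along $C'$. Their attaching circles are disjoint, so we may attach them in the opposite order. This writes $W=W_1\cup W_2$, where
$$W_1=V(C)\times I\ \cup\ (\text{2-handle along }C'),$$
and, read from the other end,
$$W_2=V(C')\times I\ \cup\ (\text{2-handle along }C).$$
By the claim, each $W_i$ is $S^1\times B^3$ with a 2-handle attached along $S^1\times\text{point}$. Whatever the framing, this is a 4-ball.

The pieces $W_1$ and $W_2$ meet $T^2\times D^2$ over complementary arcs of $\partial D^2$. Split $D^2$ accordingly into half-disks $D_1$ and $D_2$. Adding $T^2\times D_i$ to $W_i$ only adds a collar along part of its boundary. Thus $X^0_\varphi$ is a union of two 4-balls along their boundaries, and it is $S^4$ by Cerf's theorem. ∎

## 5. A symmetry exchanging the framings

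A Cappell–Shaneson matrix of trace $n$ has characteristic polynomial
$$p_n(\lambda)=\lambda^3-n\lambda^2+(n-1)\lambda-1.$$
In particular, $\det(A+I)=2n+1$.

**Proposition 3** (compare [HW]). *If $A$ is a Cappell–Shaneson matrix of trace $-1$, the two members of $\Sigma(A)$ are equal.*

*Proof.* The matrix $S=-(A+I)$ lies in $SL_3(\mathbb Z)$ and commutes with $A$. So it acts fiberwise on $X_A$, fixing the zero section. We show that it exchanges the two framings.

A framing is a path $G_t$ in $GL_3^+(\mathbb R)$ with $G_0=AG_1$. Lift the path to the universal (double) cover. Then $\tilde A=\tilde G_0\tilde G_1^{-1}$ is a lift of $A$ that depends only on the homotopy class of the framing. Applying $S$ replaces it by $\tilde S\tilde A\tilde S^{-1}$. So it suffices to show that lifts of $A$ and $S$ do not commute.

The polynomial $p_{-1}=\lambda^3+\lambda^2-2\lambda-1$ has one root in each of $(-2,-1)$, $(-1,0)$ and $(1,2)$. In an eigenbasis, $A$ and $S$ therefore deform through invertible diagonal matrices to
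$$\operatorname{diag}(-1,-1,1)\quad\text{and}\quad\operatorname{diag}(1,-1,-1).$$
During the deformation the commutator of the lifts lies in the kernel $\{\pm1\}$ of the cover, so it is constant. At the end the lifts are the quaternions $\pm\mathbf k$ and $\pm\mathbf i$, which anticommute. ∎

## 6. Proof of Theorem B

For a matrix in standard form, the Cappell–Shaneson conditions are $ad-bc=1$ and $b=(c-1)(f-1)-de$. They imply
$$\bar a\,d=1+c(c-1)(f-1).\tag{3}$$
So $\bar a$ and $d$ are odd, and in particular nonzero. We use two moves from [G].

**Twisting.** Use $(v,Av-v,w)$ as the $(x,y,s)$-axes. Then $A$ takes the $x$-circle to the $(1,1)$-circle of the torus $\{s=0\}$. It respects the induced framings, since they are translation-invariant. The construction of (1) in §3 needed only $\varphi(p)=p$, so it isotopes $A$, fixing $0$, to a map to which Theorem A applies.

The twist $\delta^k$ is isotopic, fixing $0$, to the linear map that fixes $v$ and $Av$ and sends $w$ to $w+k(Av-v)$. Hence $\Sigma(A)$ is unchanged if we subtract $k$ times the second row of $A$ from the first and add it to the third. The result is a Cappell–Shaneson matrix in standard form, with the same $c$ and $d$, and
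$$\operatorname{tr}A\mapsto\operatorname{tr}A+kd,\qquad \bar a\mapsto\bar a+kc(c-1).$$

**Changing basis.** We can conjugate $A$ to a standard form in which $c$ is replaced by $c+kd$ or by $c+k\bar a$. For the first, replace $w$ by $w+kAv$. For the second, put $w'=w-ev$ and $v'=v-kw'$. Then $(v',w',Av')$ is a basis and $Aw'=\bar av'+(c+k\bar a)w'$. In both cases the trace $c+f$ is unchanged.

### Case 1

The condition $d=\pm1$ says that $v,Av,A^2v$ is a basis, so that $A$ is conjugate to the companion matrix of $p_n$. Twisting changes $n$ arbitrarily and keeps $d$. Hence the companion matrices of all the $p_n$ give the same pair.

The matrix $E$ is conjugate to one of them, since $\det(E-I)=1$ and
$$e_1=(1,0,0),\qquad Ee_1=(1,1,0),\qquad E^2e_1=(1,2,1)$$
form a basis. By Proposition 2 the common pair contains $S^4$. By Proposition 3 its two members are equal.

### Case 2

We use *Minkowski's bound* [Ma, Chapter 5]: a full lattice $L$ in a cubic field with $r_2$ complex places contains a nonzero element whose norm has absolute value at most $\frac29(4/\pi)^{r_2}|\operatorname{disc}L|^{1/2}$.

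**Lemma 4.** *Let $A$ be a Cappell–Shaneson matrix of trace $n$, with $j=|2n-5|\le17$. Then $A$ is conjugate to a standard form with $|d|=1$ or $|d|<j$.*

*Proof.* The polynomial $p_n$ is irreducible, since $p_n(\pm1)\ne0$. Its discriminant is
$$D=(n^2-5n+3)^2-32=\Big(\frac{j^2-13}{4}\Big)^2-32.$$
Identify $\mathbb Z^3$ with a lattice $L$ in the field $\mathbb Q[A]$, on which $A$ acts by multiplication. For $v\ne0$, the sublattice $\mathbb Z[A]v$ has index
$$\iota(v)=|\det(v,Av,A^2v)|=|\operatorname{Norm}(v)|\cdot|D/\operatorname{disc}L|^{1/2}.$$
Choose $v\neq0$ minimizing $\iota$, and apply Minkowski's bound.

- If $j\le5$, then $D$ is $-23$ or $-31$, so $\iota(v)\le\frac8{9\pi}\sqrt{31}<2$.
- If $7\le j\le17$, then $D>0$, so $\iota(v)\le\frac29\sqrt D<j^2/18<j$.

It remains to show that $v,Av$ extend to a basis, because then $|d|=\iota(v)$. By minimality $v$ is primitive. If they do not extend, then $Av=kv+qu$ for some prime $q$, integer $k$ and nonzero $u\in\mathbb Z^3$. Then
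$$17>\iota(v)=q^2|\det(v,u,Au)|>0,$$
so $q\le3$. Also $k\not\equiv0,1\pmod q$, because $A$ and $A-I$ are invertible over $\mathbb Z$. So $q=3$, and we may take $k=-1$. But then $u=(A+I)v/3$ has
$$\iota(u)=\frac{|2n+1|}{27}\,\iota(v)<\iota(v),$$
a contradiction. ∎

The range $-6\le n\le11$ is exactly $j\le17$. We show by induction on $j$ that every Cappell–Shaneson matrix with trace in this range gives standard spheres. Apply Lemma 4. If $|d|=1$, use Case 1. Otherwise, twisting changes $2n-5$ by any multiple of $2d$, so we can reach a trace $n'$ with $|2n'-5|\le|d|<j$.

Now let $A$ be as in Case 2 of the theorem, and twist it to have trace $r$. Either $-6\le r\le11$, which we have just handled, or the twisted matrix is conjugate to $A_{r-2}$ and Case 1 applies.

### Case 3

By changing basis we may assume that $f=1$ or that $i=|2c-1|\le7$. If $f=1$ or $i=1$, then (3) gives $d=\pm1$, and Case 1 applies.

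Otherwise $c(c-1)=(i^2-1)/4>0$, and twisting achieves
$$|\bar a|\le (i^2-1)/8<i.$$
A change of basis then achieves $|2c-1|\le|\bar a|<i$. Induction on $i$ finishes the proof. ∎

**Remark.** The family in Theorem B is strictly larger than the set of conjugates of the $A_m$, and this too can be seen without tables. The Cappell–Shaneson matrix
$$A=\begin{pmatrix}0&7&24\\0&2&7\\1&0&25\end{pmatrix}$$
from [KY] has $d=7$, so Case 2 applies. Modulo $7$, the matrix $A-2I$ has rank one, while every $A_m-2I$ has rank at least two.
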